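\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bcM}{\overline{\mathcal{M}}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
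\newcommand{\ZA}{\mathfrak{Z}^0_{\cA}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\nem}{\mathrm{ne}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dinj}{\Delta^{\mathrm{inj},\op}}
\newcommand{\MDisk}{\mathrm{MDisk}_{\mathrm{Ran}}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the gluing formula for chiral homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nafcha's gluing formula for the chiral homology of a universal factorization algebra on stable curves. The separating and non-separating cases are obtained together, and in families, from the Mayer--Vietoris sequence of a union of coordinate hyperplanes. Neither factorization modules nor proper descent are used.
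\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

A factorization algebra on a smooth curve, in the sense of Beilinson and Drinfeld~\cite{BD}, attaches a complex to every finite set of points, and takes disjoint unions to tensor products. Its chiral homology is the integral of these complexes over the space of all finite sets. For the factorization algebra of a vertex algebra, the degree zero part is the space of coinvariants~\cite{FBZ}. A basic way to compute coinvariants is to let the curve acquire a node and then pass to the normalization~\cite{TUY,DGT}. Nafcha~\cite{Naf1} extended this method to the whole complex, with no finiteness assumptions. The input is a factorization algebra defined on all curves at once.

\begin{definition}\label{def:univ}
(\cite[Section~2.4]{Naf1}) Write $\MDisk$ for the moduli space of formal neighborhoods of finite sets of points in smooth curves. A \emph{universal factorization algebra} is a sheaf $\cA$ on $\MDisk$ with a coherently associative and commutative isomorphism $\sqcup^!\cA\simeq\cA\boxtimes\cA$, where $\sqcup$ is disjoint union.
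\end{definition}

Our purpose is to give a simpler proof of the main theorem of~\cite{Naf1}.

\begin{theorem}\label{thm:main}
(Proposition~\ref{prop:algebra}, Theorem~\ref{thm:gluing}) Let $\cA$ be a universal factorization algebra. There are a derived non-unital associative algebra $\ZA$ and, for $2g+n-2>0$, sheaves $\int_{g,n}\cA$ on $\bcM_{g,n}$ with $n$ commuting actions of $\ZA$, such that $\int_{g,0}\cA$ restricts on $\cM_g$ to the sheaf of chiral homology. The fibers $\int_{X\setminus\{x_1,\dots,x_n\}}\cA$ of these sheaves have the following properties.
\begin{enumerate}
\item For stable pointed curves $(X,x)$ and $(Y,y)$, there is a canonical isomorphism
\begin{equation}\label{eq:sep}
\int_{X\cup_{x\sim y}Y}\cA\ \simeq\ \int_{X\setminus\{x\}}\cA\ \underset{\ZA}{\otimes}\ \int_{Y\setminus\{y\}}\cA~.
\end{equation}
\item For a stable pointed curve $(X,x_1,x_2)$, there is a canonical isomorphism with Hochschild homology
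\begin{equation}\label{eq:nonsep}
\int_{X/(x_1\sim x_2)}\cA\ \simeq\ \HH\Big(\ZA,\int_{X\setminus\{x_1,x_2\}}\cA\Big)~.
\end{equation}
\end{enumerate}
Both formulas hold in families, and the curves may carry further marked points.
\end{theorem}

The idea is as follows. The sheaf $\int_{g,n}\cA$ is an integral over semistable curves carrying a finite set of points. Suppose that a node of a stable curve, with smoothing parameter $t$, is replaced by a rational chain whose nodes have smoothing parameters $t_0,\dots,t_m$. Then, up to a unit,
\[
t=t_0t_1\cdots t_m~.
\]
So the domain of integration on the left of \eqref{eq:sep} and \eqref{eq:nonsep} is locally pulled back from a union of coordinate hyperplanes. An intersection of $r+1$ of the hyperplanes parametrizes curves cut at $r+1$ nodes, that is, curves with $r$ chains inserted. These intersections give the $r$-th term of the bar complex, and the gluing formula is the Mayer--Vietoris sequence of the union. This sequence lives on the stack of curves, and involves neither the points nor $\cA$.

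One convention needs to be pointed out. In Theorem~\ref{thm:main} the empty set counts as a finite set, and $\cA$ takes the value $k$ on it. Thus
\[
\int_{g,n}\cA=\omega_{\bcM_{g,n}}\oplus\int^{\nem}_{g,n}\cA~,
\]
where the second summand, the integral over nonempty sets, is the sheaf defined in~\cite{Naf1}. The algebra $\ZA$ is the same as there. The argument of~\cite{Naf1} also requires the empty set, since a finite subset of $X\cup Y$ may lie entirely on $X$. In fact \eqref{eq:sep} fails for $\int^{\nem}$ in general (Example~\ref{ex:counter}). With the convention of~\cite{Naf1}, we prove the following.

\begin{theorem}\label{thm:nonempty}
(Proposition~\ref{prop:open}, Proposition~\ref{prop:unital}) Define the chiral homology of smooth curves using nonempty sets only. Then Theorem~\ref{thm:main} remains true as worded, for every $\cA$, with the same algebra $\ZA$ and suitably modified sheaves. If $\cA$ is unital, for example if it comes from a vertex algebra, one may take the sheaves to be $\int^{\nem}_{g,n}\cA$.
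\end{theorem}

\subsection{Overview}

In Section~\ref{sec:int}, we record the formal properties of integration. In Section~\ref{sec:moduli}, we recall the spaces over which we integrate, and establish the Mayer--Vietoris resolution on the stack of semistable curves. In Section~\ref{sec:gluing}, we deduce Theorem~\ref{thm:main}. Section~\ref{sec:nonempty} is a supplement on the role of the empty set, and is not used in the earlier sections.

\subsection{Notations and conventions}

We work with $\infty$-categories, over an algebraically closed field $k$ of characteristic zero.
\begin{itemize}
\item A \emph{test scheme} is a connected, eventually coconnective, affine derived scheme of finite type over $k$. A \emph{prestack} is a presheaf of spaces on test schemes. Allowing disconnected test schemes would give the same categories of sheaves.
\item A \emph{sheaf} on a prestack $Y$ is an object of $\IndCoh(Y)=\lim_{T\to Y}\IndCoh(T)$. Pullbacks and fibers are $!$-pullbacks, and $\omega_Y$ is the dualizing complex, the unit for $\otimes^!$.
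\item We use the following facts from~\cite{Gai1} and~\cite[Part~II]{GR}. For a proper map $f$ of schemes, $f^!$ has a left adjoint $f_!=f_*$. It satisfies base change and the projection formula, and commutes with Serre duality on coherent complexes. Pullback to a smooth cover is conservative.
\item For a non-unital algebra $Z$ and a bimodule $P$, the Hochschild complex is the semisimplicial colimit
\[
\HH(Z,P)=\colim_{[r]\in\Dinj}P\otimes Z^{\otimes r}~.
\]
If $M$ is a right module and $N$ a left module, then $\HH(Z,M\otimes N)$ is the non-unital bar complex $M\otimes_ZN$. If $Z$ and $P$ are unital, then $\HH(Z,P)\simeq P\otimes_{Z\otimes Z^{\op}}Z$.
\end{itemize}

\subsection{Relation to previous work}

The theorem, the spaces of stable configurations, the algebra $\ZA$, and the idea of producing the bar complex by inserting chains at a node are all due to Nafcha~\cite{Naf1}. The sequel~\cite{Naf2} identifies $H_0\ZA$ with Zhu's algebra. We use definitions from~\cite{Naf1}, but no results from either paper.

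In~\cite{Naf1}, the sheaf is built from a factorization module, using chiral monoidal structures on several Ran spaces. The algebra comes from a convolution product of sheaves, for which the join maps are first shown to be proper. The formulas are then deduced from proper descent for ind-coherent sheaves, by identifying the \v{C}ech nerve of a join map with a bar construction. We need none of these steps. The first of them also produces the modules attached to punctures and nodes, which we do not discuss. The last is the delicate one: the \v{C}ech nerve also contains tuples of nodes that are repeated or out of order, so a further argument is needed to pass to the bar construction. We replace both the descent theorem and this comparison by one exact sequence, which is checked monomial by monomial.

The use of this sequence is borrowed from quantum $K$-theory. There Givental~\cite{Giv} and Lee~\cite[Proposition~11]{Lee} write the structure sheaf of the preimage of a boundary divisor as an alternating sum over chains of rational curves. Mann and Robalo~\cite{MR} study a categorical version for stable maps. Our observation is that the Serre dual of the underlying resolution is already the bar complex. The formalism of pseudo-proper maps follows Gaitsgory~\cite{Gai2}, and the last step of Lemma~\ref{lem:contract} is Beilinson and Drinfeld's argument for the contractibility of the Ran space~\cite[Section~3.4.1]{BD}.

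\section{Integration of factorization algebras}\label{sec:int}

\subsection{Pseudo-proper maps}

\begin{definition}
A map of prestacks $p:Y\to S$ is \emph{pseudo-proper} if, for every test scheme $T\to S$, the prestack $Y\times_ST$ can be built from proper $T$-schemes by iterated colimits.
\end{definition}

Colimits of prestacks commute with base change, so this class of maps is closed under base change and products.

\begin{lemma}\label{lem:push}
If $p:Y\to S$ is pseudo-proper, then $p^!$ has a left adjoint $p_!$, which satisfies base change and the projection formula. For two such maps, $(p\times p')_!(\cF\boxtimes\cF')\simeq p_!\cF\boxtimes p'_!\cF'$.
\end{lemma}

\begin{proof}
Let $S$ be a test scheme. The first assertion holds for proper $S$-schemes. If it holds for maps $p_\alpha:Y_\alpha\to S$ and $Y=\colim Y_\alpha$, then
\[
\Hom(\cF,p^!\cG)=\lim_\alpha\Hom(\cF|_{Y_\alpha},p_\alpha^!\cG)=\Hom\big(\colim_\alpha p_{\alpha,!}(\cF|_{Y_\alpha}),\cG\big)~.
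\]
This gives $p_!$. Base change and the projection formula follow, since pullback and $\otimes^!$ preserve colimits. For general $S$, the left adjoints over the test schemes $T\to S$ commute with pullback, and so pass to the limit. The last assertion follows by factoring $p\times p'$ as $(p\times\id)\circ(\id\times p')$.
\end{proof}

\subsection{Universal factorization algebras}

Fix a universal factorization algebra $\cA$. We adjoin the empty multidisk to $\MDisk$ and give $\cA$ the value $k$ there. This freely adjoins a unit for $\sqcup$, and imposes no condition on $\cA$.

Although $\MDisk$ is not of finite type, we need no sheaf theory on it, because $\cA$ enters only through its pullbacks. By Definition~\ref{def:univ}, these have the following property, which is all that we use.
\begin{itemize}
\item[(F)] Every prestack $Y$ over $\MDisk$ carries a sheaf $\cA_Y$, compatibly with pullback. If $Y\times Y'$ is mapped to $\MDisk$ by disjoint union, then $\cA_{Y\times Y'}\simeq\cA_Y\boxtimes\cA_{Y'}$, in a coherently associative and commutative way.
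\end{itemize}

\begin{definition}
For a prestack $Y$ over $\MDisk$ and a pseudo-proper map $p:Y\to S$, put
\[
\int_{Y/S}\cA\coloneqq p_!\cA_Y\in\IndCoh(S)~.
\]
\end{definition}

\begin{corollary}\label{cor:monoidal}
The construction $\int_{Y/S}\cA$ is covariant in $Y$, commutes with base change in $S$, and is symmetric monoidal for products of prestacks and exterior products of sheaves. In particular, it takes non-unital monoids over $\MDisk$, their actions, and their Hochschild constructions to algebras, modules, and Hochschild complexes.
\end{corollary}

\begin{proof}
Only the coherence requires comment. Consider the symmetric monoidal category of pairs $(p:Y\to S,\ \cF\in\IndCoh(Y))$ with $p$ pseudo-proper. A morphism is a commutative square, with top arrow $f$, together with a map $\cF\to f^!\cF'$. The functor $(p,\cF)\mapsto(\id_S,p_!\cF)$ is left adjoint to the inclusion of the pairs with $p$ invertible. By Lemma~\ref{lem:push} it is compatible with products, so it is symmetric monoidal~\cite[Proposition~2.2.1.9]{HA}. Now compose with $Y\mapsto(p,\cA_Y)$, which is symmetric monoidal by (F).
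\end{proof}

\section{Moduli spaces of semistable curves}\label{sec:moduli}

\subsection{Stable configurations}

Assume that $2g+n-2>0$ or $(g,n)=(0,2)$. Let $\fM_{g,n}$ be the stack of semistable curves: connected nodal $n$-pointed curves of genus $g$ on which the log canonical bundle is nef. A component on which this bundle has degree zero is \emph{unstable}. It is a $\PP^1$ with exactly two special points. Contracting the unstable components defines the stabilization map $\fM_{g,n}\to\bcM_{g,n}$. The stack $\fM_{0,2}$ parametrizes chains of rational curves with marked ends $0$ and $\infty$, and we set $\bcM_{0,2}=\Spec k$.

For a semistable curve $C$, let $C^\circ$ be the complement of the nodes and the marked points. We will use the following evident fact several times.
\begin{itemize}
\item[(G)] Gluing two marked points of a possibly disconnected curve $C$ changes neither $C^\circ$, nor the set of irreducible components, nor which of them are unstable.
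\end{itemize}

\begin{definition}
A \emph{stable configuration} on $C\in\fM_{g,n}(T)$ is a finite, possibly empty, set $K$ of $T$-maps $T^{\red}\to C^\circ$ which meets every unstable component of every geometric fiber. Let $\cY_{g,n}$ be the prestack of pairs $(C,K)$, mapped to $\MDisk$ by completing $C$ along $K$. Write $\cE=\cY_{0,2}$.
\end{definition}

The part $\cY^{\nem}_{g,n}$ where $K\neq\emptyset$ is the prestack $\bcM_{g,n,\mathrm{Ran}}$ of~\cite[Section~3.1]{Naf1}. For $2g+n-2>0$ we have $\cY_{g,n}=\bcM_{g,n}\sqcup\cY^{\nem}_{g,n}$, while $\cE=\cY_{0,2}^{\nem}$.

\begin{lemma}\label{lem:proper}
The stabilization map $p:\cY_{g,n}\to\bcM_{g,n}$ is pseudo-proper.
\end{lemma}

\begin{proof}
For a finite set $I$, let $\cH_I$ be the stack of semistable curves $C$ with sections $(y_i)_{i\in I}$ of $C^\circ$ meeting every unstable component. This is Hassett's stack, with weight $1$ at the marked points and weight $1/(|I|+1)$ at the $y_i$. It is a smooth and proper Deligne--Mumford stack with projective coarse space $H_I$~\cite[Theorem~2.1]{Has}. An automorphism of $(C,(y_i))$ acting trivially on the stabilization fixes three points of each unstable component, so it is trivial. Hence $\cH_I\to H_I\times\bcM_{g,n}$ is representable and finite, and $\cH_I$ is schematic and proper over $\bcM_{g,n}$.

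Define $\cY_I$ in the same way, but with the $y_i$ given only on $T^{\red}$. Then $\cY_{g,n}=\colim_I\cY_I$, the colimit being over finite sets and surjections. Since $C^\circ$ is smooth over $T$, the map $\cH_I\to\cY_I$ is surjective on $T$-points. So $\cY_I$ is the colimit of the fiber powers of $\cH_I$ over $\cY_I$. These are the formal completions, along the diagonal, of the fiber powers of $\cH_I$ over $\fM_{g,n}$. Each is a colimit of infinitesimal neighborhoods of the diagonal, and those are finite over $\cH_I$.
\end{proof}

\subsection{The resolution attached to a node}\label{subsec:resolution}

Fix $2g+n-2>0$, and drop the subscripts $g,n$. Let
\[
\xi:\bcM'\to\bcM
\]
be the map gluing two marked points $x',x''$, where $\bcM'$ is either $\bcM_{g-1,n+2}$ or a product $\bcM_{g_1,n_1+1}\times\bcM_{g_2,n_2+1}$ of stacks of stable curves. Define $\fM'$ and $\cY'$ accordingly, and put
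\[
\fN=\bcM'\times_{\bcM}\fM~,\qquad \fB_r=\fM'\times(\fM_{0,2})^r\quad(r\geq0)~.
\]
Given $(C',E_1,\dots,E_r)\in\fB_r$, connect $x'$ to $x''$ through the chains $E_1,\dots,E_r$, in this order. By (G), the stabilization of the result is the image under $\xi$ of the stabilization of $C'$. We obtain maps
\[
b_r:\fB_r\to\fN~.
\]
The construction performs $r+1$ gluings. Performing only the $i$-th one defines the $i$-th face map $\fB_r\to\fB_{r-1}$, and makes $\fB_\bullet$ a semisimplicial stack over $\fN$.

To describe it locally, we recall two standard facts about nodes; see~\cite[Section~1]{DM}, \cite[Section~3]{Knu}, and~\cite[Chapters~X--XII]{ACG}.
\begin{itemize}
\item[(N1)] Let $C_U\to U$ be a proper family of nodal curves, and let $u\in U(k)$. After replacing $U$ by an \'etale neighborhood of $u$, the relative singular subscheme is a disjoint union, over the nodes $q$ of $C_u$, of closed subschemes $\{t_q=0\}\subset U$. Here $xy=t_q$ is a local equation of the family at $q$. If the classifying map $U\to\fM$ is smooth, then $U$ is smooth and the $t_q$ are part of a system of \'etale coordinates.
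\item[(N2)] An \emph{oriented node} is a section of the relative singular subscheme, with an ordering of the two branches along it. Gluing identifies possibly disconnected curves having an extra ordered pair of marked points with curves having an oriented node.
\end{itemize}

\begin{lemma}\label{lem:local}
The stack $\fN$ is covered by smooth charts of the form $D=\{t_0\cdots t_m=0\}\subset U$, where $t_0,\dots,t_m$ are part of a system of \'etale coordinates on a smooth scheme $U$, such that
\[
\fB_r\times_{\fN}D\ \simeq\coprod_{0\leq i_0<\dots<i_r\leq m}D_{i_0}\cap\dots\cap D_{i_r}~,\qquad D_i=\{t_i=0\}~.
\]
The face maps and the maps $b_r$ are given by the inclusions. In particular, $b_r$ is finite.
\end{lemma}

\begin{proof}
By (N2), a $k$-point of $\fN$ is a semistable curve $C$ with an oriented node $q$ of its stabilization. The preimage of $q$ in $C$ is a node or a chain. Let $q_0,\dots,q_m$ be the nodes of $C$ over $q$, in the order given by the orientation.

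Choose a smooth chart $U\to\fM$ through $C$, so that (N1) holds both for $C_U$ and for its stabilization, and all the nodes can be oriented. Shrink $U$ so that every intersection of the divisors attached to nodes of $C$ is connected. Write $t_i=t_{q_i}$, and let $t=t_q$ be the parameter of $q$ in the stabilized family.

Every node of a stabilized fiber is the image of a node. By connectedness, the pieces of the singular locus of $C_U$ lying over the piece through $q$ are $D_0,\dots,D_m$. So $t$ vanishes exactly on $\bigcup D_i$. At a general point of $D_i$ the curve has a single node, and this node lies over a node of the stabilization. Such a curve has no unstable component. Near this point the two families therefore coincide, and $t$ vanishes to order one. Since $U$ is smooth, we conclude that
\[
t=(\text{unit})\cdot t_0\cdots t_m~.
\]

By (N2), the scheme $D=\{t=0\}$ is the connected component of $\fN\times_{\fM}U$ through the given point. There is no derived structure, as $t$ is not a zero divisor. Thus $D\to\fN$ is a smooth chart, and $\fB_r\times_{\fN}D$ is open and closed in $\fB_r\times_{\fM}U$. By (N2) again, the latter is open and closed in the scheme of $(r+1)$-tuples of distinct oriented nodes of $C_U$. The connected components of that scheme are the intersections of $r+1$ divisors, one for each such tuple on $C$. Finally, cutting $C$ along a tuple gives a point of $\fB_r$ over $(C,q)$ exactly when the tuple is $(q_{i_0},\dots,q_{i_r})$ with $i_0<\dots<i_r$, oriented along the chain. A face map omits one entry of the tuple.
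\end{proof}

\begin{proposition}\label{prop:MV}
The counit maps induce an isomorphism
\[
\colim_{[r]\in\Dinj}b_{r,!}\,\omega_{\fB_r}\iso\omega_{\fN}~.
\]
\end{proposition}

\begin{proof}
By base change, we may check this on the charts of Lemma~\ref{lem:local}. There the terms are coherent and vanish for $r>m$. By Serre duality, the claim is equivalent to the exactness of
\[
0\to\cO_D\to\bigoplus_i\cO_{D_i}\to\bigoplus_{i<j}\cO_{D_i\cap D_j}\to\dots\to\cO_{D_0\cap\dots\cap D_m}\to0~.
\]
By flatness we may take $U=\Spec k[t_0,\dots,t_m]$. The complex is then a direct sum over monomials. For a monomial $\mu$, let $V$ be the set of $i$ such that $t_i$ does not divide $\mu$. Then $\mu$ is nonzero on $D$ if and only if $V\neq\emptyset$, and it is nonzero on $D_{i_0}\cap\dots\cap D_{i_r}$ if and only if $\{i_0,\dots,i_r\}\subset V$. So the summand of $\mu$ is zero if $V$ is empty, and is otherwise the augmented cochain complex of the simplex with vertex set $V$. Both are exact.
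\end{proof}

\section{Chiral homology for nodal curves}\label{sec:gluing}

\subsection{Associative algebra structure}

\begin{definition}
Using Lemma~\ref{lem:proper}, put
\[
\int_{g,n}\cA\coloneqq\int_{\cY_{g,n}/\bcM_{g,n}}\cA~,\qquad \ZA\coloneqq\int_{\cE/\Spec k}\cA~.
\]
Define $\int^{\nem}_{g,n}\cA$ in the same way, from $\cY^{\nem}_{g,n}$.
\end{definition}

The formulas for $\ZA$ and $\int^{\nem}_{g,n}\cA$ are those of~\cite[Section~5.1]{Naf1}, where the pullback of $\cA$ is called the vacuum module.

\begin{proposition}\label{prop:algebra}
The complex $\ZA$ is a non-unital associative algebra. The sheaf $\int_{g,n}\cA$ has $n$ commuting actions of $\ZA$, each of which may be taken on the right or on the left, and $\int^{\nem}_{g,n}\cA$ is a submodule. The restriction of $\int_{g,0}\cA$ to $\cM_g$ is the sheaf of chiral homology.
\end{proposition}

\begin{proof}
Joining chains end to end, and taking the union of the configurations, makes $\cE$ a non-unital monoid. It acts on $\cY_{g,n}$ at each marked point: attach a chain by one end, and mark the other. Attaching by $0$ gives a right action, and attaching by $\infty$ a left action. Gluing is a pushout, so these operations are canonically associative, and the actions at different marked points commute. By (G), they preserve stability of configurations, lie over $\bcM_{g,n}$, and induce disjoint union on formal neighborhoods. They also preserve $\cY_{g,n}^{\nem}$. Now apply Corollary~\ref{cor:monoidal}.

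An unpointed semistable curve with smooth stabilization is itself smooth. Hence the restriction of $\cY_{g,0}$ to $\cM_g$ is the space of finite subsets of the universal curve, and the last assertion follows by base change.
\end{proof}

\subsection{Gluing formula}

We return to the notation of Section~\ref{subsec:resolution}. The sheaf $P=\int_{\cY'/\bcM'}\cA$ is a $\ZA$-bimodule, by the right action at $x'$ and the left action at $x''$. By Corollary~\ref{cor:monoidal}, in the two cases we have
\[
P=\int_{g-1,n+2}\cA\qquad\text{and}\qquad P\simeq\int_{g_1,n_1+1}\cA\ \boxtimes\int_{g_2,n_2+1}\cA~.
\]

\begin{theorem}\label{thm:gluing}
Gluing induces an isomorphism of sheaves on $\bcM'$
\[
\HH(\ZA,P)\iso\xi^!\int_{g,n}\cA~.
\]
\end{theorem}

\begin{proof}
Let $\cW=\bcM'\times_{\bcM}\cY=\fN\times_{\fM}\cY$. By (G), and since test schemes are connected, a stable configuration on a glued curve is the same as a stable configuration on each of the pieces. Therefore
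\[
\fB_r\times_{\fN}\cW\simeq\cY'\times\cE^r~,
\]
compatibly with the maps to $\MDisk$. As $r$ varies, this is the Hochschild construction for the two actions of $\cE$ on $\cY'$. Write $c_r:\cY'\times\cE^r\to\cW$ for the projection.

Pull back the isomorphism of Proposition~\ref{prop:MV} to $\cW$, and tensor it with $\cA_{\cW}$. By base change and the projection formula for the finite maps $b_r$, we get
\[
\colim_{[r]\in\Dinj}c_{r,!}\,\cA_{\cY'\times\cE^r}\iso\cA_{\cW}~.
\]
Now push forward to $\bcM'$, which preserves colimits. By Corollary~\ref{cor:monoidal}, the left side becomes $\colim P\otimes(\ZA)^{\otimes r}=\HH(\ZA,P)$, and the right side becomes $\xi^!\int_{g,n}\cA$.
\end{proof}

Taking the fiber at a point of $\bcM'$ gives \eqref{eq:sep} and \eqref{eq:nonsep}. This completes the proof of Theorem~\ref{thm:main}.

\section{Nonempty configurations}\label{sec:nonempty}

In this section we exclude the empty configuration, and prove Theorem~\ref{thm:nonempty}.

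\subsection{Arbitrary factorization algebras}

Being nonempty is not preserved when a curve is cut into pieces, but meeting every component is. Let $j:\cU_{g,n}\to\cY_{g,n}$ be the locus where $K$ meets every irreducible component. It is open, since the condition says that the divisor $K$ is ample.

\begin{proposition}\label{prop:open}
The sheaves $p_!j_*j^!\cA_{\cY_{g,n}}$ carry $n$ commuting actions of $\ZA$ and satisfy Theorem~\ref{thm:gluing}. For $n=0$, their restriction to $\cM_g$ is chiral homology taken over nonempty sets.
\end{proposition}

\begin{proof}
For an open embedding $j$, the functor $j_*$ commutes with base change and with exterior products~\cite[Part~II]{GR}. So (F) holds for the sheaves $j_*j^!\cA_Y$ on prestacks $Y$ with a chosen open part, provided we only use maps under which the chosen part of the target pulls back to that of the source. By (G), all the maps used in Section~\ref{sec:gluing} are of this kind, and its proofs apply unchanged. The algebra is the same because $\cU_{0,2}=\cE$. Over $\cM_g$, the locus $\cU_{g,0}$ is the open and closed part where $K\neq\emptyset$.
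\end{proof}

\subsection{Forgetting points}

To treat $\int^{\nem}$ itself, we need a computation. Recall $\cH_I$ from Lemma~\ref{lem:proper}, with $I\neq\emptyset$ if $(g,n)=(0,2)$. Define $\cH_{I;J}$ like $\cH_{I\sqcup J}$, but with the points indexed by $J$ given only on $T^{\red}$. Let $f_J:\cH_{I;J}\to\cH_I$ forget these points and contract the unstable components that are left empty~\cite[Theorem~3.6]{Has}. Such a contraction depends only on which components are contracted, and is an isomorphism near the remaining points. The proof of Lemma~\ref{lem:proper} shows that $f_J$ is pseudo-proper.

As $\cH_I$ is smooth, we identify $(\IndCoh(\cH_I),\otimes^!)$ with $(\QCoh(\cH_I),\otimes)$, so that $\omega$ corresponds to $\cO$. Put $R_J=f_{J,!}\,\omega$.

\begin{lemma}\label{lem:contract}
\leavevmode
\begin{enumerate}
\item The fiber of the counit $R_{\pt}\to\cO$ lies in homological degrees $\geq1$.
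\item The natural map $R_J\to R_{\pt}^{\otimes J}$ is an isomorphism.
\item If $I\neq\emptyset$, then $R\coloneqq\colim_{J\neq\emptyset}R_J\to\cO$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\pi:\cH_{I\sqcup\pt}\to\cH_I$ is the universal curve~\cite[Proposition~5.4]{Has}. Let $\omega_\pi$ be its dualizing line bundle, and $\cT$ the tangent line at the extra point. The de Rham complex in the direction of this point presents $R_{\pt}$ as the cone of a map
\[
\pi_*(\omega_\pi\otimes\cT)[1]\to\pi_*\omega_\pi[1]~.
\]
Both terms are connective. So $R_{\pt}$ is connective, and $H_0R_{\pt}$ is a quotient of $R^1\pi_*\omega_\pi$. The trace $R^1\pi_*\omega_\pi\to\cO$ is an isomorphism and factors through this quotient.

(2) Consider $\cH_{I;J}\to(\cH_{I;\pt})^J$, where powers are taken over $\cH_I$. Its base change along $(\cH_{I\sqcup\pt})^J\to(\cH_{I;\pt})^J$, which is surjective on $T$-points, is the proper birational map
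\[
h:\cH_{I\sqcup J}\to(\cH_{I\sqcup\pt})^J~.
\]
The source of $h$ is smooth. By (N1), the target is \'etale locally a product of an affine space and toric varieties $\{x_1y_1=\dots=x_ay_a\}$. Normal toric varieties have rational singularities~\cite[Chapter~I, \S3]{KKMS}, so $h_!\omega\simeq\omega$. Now apply Lemma~\ref{lem:push}.

(3) The complex $R$ is the pushforward of $\omega$ from the prestack of triples $(C,(y_i),L)$, where $L$ is a nonempty set of extra points. Put $K=\{y_i^{\red}\}$. The section $L=K$ splits $R$ as $\cO\oplus\overline R$. By (1) and (2), and since the index category has an initial object, $\overline R$ lies in degrees $\geq1$. By (2), the analogous pushforward for pairs of nonempty sets $(L,L')$ is $R\otimes R$.

Suppose that $H=H_d\overline R$ is the lowest nonzero homology. As $d\geq1$, we have $H_d(R\otimes R)=H\oplus H$. The maps sending $L$ to $(L,L)$, $(L,K)$, and $(K,L)$ induce $(1,1)$, $(1,0)$, and $(0,1)$. Composing with the union of the two sets gives $\id_H=2v$, where $v$ is induced by $L\mapsto L\cup K$. But $v^2=v$, so $v=2v^2=2v$. Hence $v=0$ and $H=0$, a contradiction.
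\end{proof}

\begin{example}\label{ex:counter}
Let $\cA$ be the Chevalley--Eilenberg complex of the abelian non-unital chiral algebra $\omega[-1]$, as in~\cite{FG}. On nonempty sets it equals $\bigoplus_{d\geq1}\Sym^d(\Delta_!\omega)$, where $\Delta$ is the inclusion of the one-point sets and $\Sym$ refers to the chiral tensor product. The group $k^\times$ acts on $\cA$, with weight $d$ on the $d$-th summand. Both $\ZA$ and $\int^{\nem}_{g,n}\cA$ have weights $\geq1$, so the right side of \eqref{eq:sep}, formed with $\int^{\nem}$, has weights $\geq2$. The weight one part of the left side is a fiber of $R_{\pt}$ for $I=\emptyset$, which is nonzero by Lemma~\ref{lem:contract}(1). So for $\int^{\nem}$ there is no isomorphism \eqref{eq:sep} natural in $\cA$.
\end{example}

\subsection{Unital factorization algebras}

Write $\cA_K$ for the value of $\cA$ on a configuration $K$. From a unital structure we use only the following data: a map $\mathbf 1:\omega\to\cA$, and natural maps $\cA_K\to\cA_{K\cup L}$ which are identified with the identity when $L=K$, and with $\id\otimes\mathbf 1$ when $K$ and $L$ are disjoint. For a vertex algebra, these maps insert the vacuum vector.

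\begin{proposition}\label{prop:unital}
If $\cA$ is unital, then $\ZA$ is a unital algebra, the sheaves $\int^{\nem}_{g,n}\cA$ are unital modules, and \eqref{eq:sep} and \eqref{eq:nonsep} hold for $\int^{\nem}$, also in families.
\end{proposition}

\begin{proof}
Write $Z=\ZA$, and let $e\in H_0Z$ be the class of $\mathbf 1$ at the point $(\PP^1,\{1\})$ of $\cE$. Let $\cV$ be the prestack of triples $(C,K,L)$, with $K$ and $L$ nonempty and $K\cup L$ stable. It has two maps $s,u$ to $\cY^{\nem}_{g,n}$: the map $s$ forgets $L$ and contracts, and $u$ takes the union. The unital structure gives a map $s^!\cA\to u^!\cA$. Hence we have
\[
\int^{\nem}_{g,n}\cA\ \xleftarrow{\ \alpha\ }\ p_!s_!s^!\cA\ \xrightarrow{\ \beta\ }\ \int^{\nem}_{g,n}\cA~,
\]
where $\alpha$ is induced by $s$ and $\beta$ by $u$. Every $T$-point of $\cY^{\nem}_{g,n}$ lifts to some $\cH_I$, and there $s$ becomes $\colim_{J\neq\emptyset}f_J$. So $s$ is pseudo-proper, and $s_!\omega\simeq\omega$ by Lemma~\ref{lem:contract}(3). By the projection formula, $\alpha$ is an isomorphism.

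Fix a marked point. The map $s$ has two sections,
\[
(C,K)\mapsto(C,K,K)\qquad\text{and}\qquad(C,K)\mapsto(C\cup\PP^1,K,\{1\})~,
\]
where $\PP^1$ is attached at that point. Both induce $\alpha^{-1}$. Composed with $\beta$, the first gives the identity, and the second gives the action of $e$. Thus $e$ acts as the identity. For $(g,n)=(0,2)$ this says that $e$ is a two-sided unit of $Z$ up to homotopy, so $Z$ is unital by~\cite[Section~5.4.3]{HA}.

The algebra obtained from $Z$ by freely adjoining a unit is therefore $k\times Z$. So for unital modules $M,N$ and the trivial module $k$, we have
\[
M\otimes_Zk=0~,\qquad k\otimes_ZN=0~,\qquad k\otimes_Zk=\HH(Z,k)=k~.
\]
The quotient of $\int_{g,n}\cA$ by $\int^{\nem}_{g,n}\cA$ is the trivial module $\omega$. It follows that $\HH(Z,P)$ is the direct sum of the corresponding complex formed with $\int^{\nem}$, and of the copy of $\omega_{\bcM'}$ given by the empty configuration. The isomorphism of Theorem~\ref{thm:gluing} maps the first summand to $\xi^!\int^{\nem}_{g,n}\cA$, and the second to $\omega_{\bcM'}$. Hence it is an isomorphism on each.
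\end{proof}

\end{document}
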